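\documentclass[aip,cha,preprint,numerical]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal E}
\newcommand{\Good}{\mathcal G}
\setcitestyle{numbers,open={[},close={]}}

\begin{document}
\title{Phase transfer curves describe kicked multistable oscillators
for exponentially many kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase response curves and phase transfer curves reduce a periodically kicked
multistable oscillator to a one-dimensional map. So far the accuracy of this
reduction has rested on simulations. We bound the distance between the
distributions of entire trajectories of the map and of the full system, in any
dimension and for arbitrary basin boundaries. For bistable Stuart-Landau-type
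oscillators with strong shear and most kick periods $T$, the error after $N$
kicks is $O(Ne^{-(\kappa-\eps)T})$, although the motion is chaotic. Here
$\kappa=\min(\lambda/2,\mu)$, where $\lambda$ is the slowest attraction rate of
the stable cycles and $\mu$ is the repulsion rate of the unstable one, and
$\eps\to0$ as the shear grows. The exponent $\kappa$ is optimal. An example
shows that, in general, the reduction can give wrong infinite-time averages for
every $T$.
\end{abstract}
\maketitle

\begin{quotation}
A pulse can switch an oscillator from one stable rhythm to another. If pulses
are rare, one would like to keep track only of the current rhythm and its
phase. This is not obviously safe. Chaos amplifies the neglected amplitude
deviations, and a pulse that ends near a basin boundary starts a transient that
outlasts the pause. We prove that the phase description can nevertheless
reproduce the statistics of exponentially long pulse sequences, including all
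the switchings, and we identify the two kinds of events that limit it.
\end{quotation}

\section{Introduction}

A phase response curve (PRC) gives the phase of a limit-cycle oscillator after
a kick~\cite{PRK}. Grines, Osipov and Pikovsky~\cite{GOP} introduced phase
transfer curves (PTCs) for kicks that lead to another cycle. Together, PRCs and
PTCs define a map on a union of circles, which we call the \emph{phase map}.
For a bistable Stuart-Landau oscillator, Ref.~\cite{GOP} found numerically that
two time averages of the phase map nearly coincide with the exact ones when the
kick period $T$ is large. It also fitted the law $10^{-0.18T-0.2}$ to the
deviation of the amplitude from the cycles.

Related theory mostly concerns a single basin. There, incomplete relaxation can
be handled by corrections to the PRC~\cite{KBP} or by phase-amplitude
variables~\cite{PSH,Wilson}, and the theory of rank-one maps yields strange
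attractors for large $T$~\cite{WY,OS}. The latter needs a smooth phase map,
whereas PTCs have logarithmic singularities. Takahasi and Wang~\cite{TW} proved
that chaos is abundant in a family of circle maps with such singularities, but
their theory is purely one-dimensional. We know of no long-time error bound for
the reduction in the presence of switching.

Comparing two chaotic trajectories with the same initial point works only for
$O(T)$ kicks. Finite-time shadowing reaches further. Hammel, Yorke and
Grebogi~\cite{HYG} conjectured that one-step errors of size $\xi$ can be
shadowed for $\xi^{-1/2}$ steps, and Chow and Palmer~\cite{CP} gave a criterion
in terms of sums of inverse derivatives. However, a shadowing trajectory may be
atypical and have the wrong statistics~\cite{CW}. What is needed is shadowing
that nearly preserves the distribution of initial conditions, a notion studied
by Tupper~\cite{Tupper}.

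We establish this property for the phase map under strictly periodic,
noise-free forcing. Theorem~\ref{th:1} bounds the error for any multistable
oscillator by a sum taken along orbits of the phase map. Theorem~\ref{th:2}
finds the optimal exponential rate for a class that contains the model of
Ref.~\cite{GOP} at strong shear. Both results concern whole trajectories, and
not only selected averages.

\section{Phases and amplitudes of a multistable oscillator}

Consider a smooth flow in $\mathbb R^D$ with finitely many exponentially stable
cycles, of frequencies $\Omega_j$, and let $\Gamma$ be their union. The kick is
a smooth map $Q$, and the forward trajectories of $Q(\Gamma)$ are assumed to
stay in a bounded set. Let $F$ be the kick followed by free motion for time $T$.

Near $\Gamma$ we use coordinates $(\vp,\rho)$. Here $\vp\in\Gamma$ records the
cycle and the asymptotic phase~\cite{Guck}, and $\rho\in\mathbb R^{D-1}$
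vanishes on $\Gamma$. Then
\[
F(\vp,\rho)=\big(g(\vp,\rho),\,h(\vp,\rho)\big),
\]
where $g$ is the asymptotic phase of the kicked point plus $\Omega_jT$, and $j$
is the target cycle. The phase map is $f(x)=g(x,0)$. It is defined on the open
set $\mathcal D$ of those $x\in\Gamma$ that are kicked into the basin of a
cycle.

\begin{lemma}\label{l:box}
There are positive continuous functions $\sigma\le1$ and $R$ on $\mathcal D$
such that, on the box $|\vp-x|\le\sigma(x)$, $|\rho|\le\sigma(x)$,
\begin{equation}\label{eq:box}
\begin{gathered}
|g_\vp|,|g_\rho|\le\sigma^{-1},\qquad
|g_{\vp\vp}|,|g_{\vp\rho}|\le\sigma^{-2},\\
|h|\le R,\quad |h_\vp|,|h_\rho|\le R/\sigma\qquad\text{whenever }R(x)\le1 .
\end{gathered}
\end{equation}
One can take $\sigma=e^{-M\tau}/C$ and $R=Ce^{-\lambda'(T-\tau)}$. Here
$\tau(x)$ is the time that $Q(x)$ needs to enter a fixed trapping tube around
$\Gamma$, the number $\lambda'>0$ is smaller than all Floquet decay rates, and
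$M,C$ do not depend on $T$.
\end{lemma}

\begin{proof}
Choose a thin tube whose boundary is crossed transversally, so that $\tau$ is
continuous. Fix $x$ and $\tau=\tau(x)$. By Gronwall's inequality, the kick
followed by the time-$\tau$ flow sends the box into a slightly wider tube, with
first and second derivatives $O(e^{M\tau})$ and $O(e^{2M\tau})$. In that tube
the asymptotic phase is smooth. After a further time $T-\tau$, the coordinate
$\rho$ and its first derivatives are $O(e^{-\lambda'(T-\tau)})$.
\end{proof}

We fix any $\sigma,R$ satisfying \eqref{eq:box} and put
\[
a=\sigma|f'|\le1,\qquad \ell=\sigma^2|f'|\le\sigma .
\]
Thus $\ell$ is the scale on which $f$ is nearly linear.

Take two states in the box at $x$, where $R(x)\le1$, both with
$|\vp-x|+|\rho|\le w$. Let $\zeta=\Delta\rho/\Delta\vp$ be the slope of their
difference. Suppose that $F$ multiplies $\Delta\vp$ by $\Lambda$ and changes
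the slope to $\zeta'$. Integrating \eqref{eq:box} along the segment between the
states gives
\begin{equation}\label{eq:cone}
\Big|\frac{\Lambda}{f'(x)}-1\Big|\le\frac w\ell+\frac{|\zeta|}a,
\qquad\text{and}\qquad
|\zeta'|\le\frac{2R}a\quad\text{if}\quad
\frac w\ell+\frac{|\zeta|}a\le\frac13 .
\end{equation}
The same bounds hold for tangent vectors.

\section{Accuracy of the phase map}

Let $\mathbb P$ be the uniform distribution of the phase on $\Gamma$, and let
$\langle\cdot\rangle$ be the corresponding mean. A coupling is a pair of random
points $X,Y\in\Gamma$, each with law $\mathbb P$. Put $x_n=f^n(X)$ and
$(\vp_n,\rho_n)=F^n(Y)$. The two trajectories \emph{agree} up to time $N$ if
\[
|\vp_n-x_n|\le\delta,\quad|\rho_n|\le\delta\qquad\text{for all }0\le n\le N .
\]
In particular, they then visit the same sequence of basins. The \emph{error}
$\Err_N(\delta)$ is the infimum, over all couplings, of the probability of
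disagreement. It is nondecreasing in $N$ and nonincreasing in $\delta$.

For $x_n=f^n(x)$, write $J_n=|(f^n)'(x)|$, $f_n'=f'(x_n)$, $a_n=a(x_n)$, and so
on. Define
\begin{equation}\label{eq:Sigma}
\Sigma_N(x)=\sum_{n=1}^N\sum_{i=0}^n\frac{R_{n-1}}{a_n\,\ell_i}\,\frac{J_i}{J_n},
\end{equation}
with $\Sigma_N=\infty$ if a term is undefined.

\begin{theorem}\label{th:1}
For all $T$ and $N\ge1$ there is an injective $C^1$ map $H$ from the open set
$\{\Sigma_N<1/100\}$ to $\Gamma$ such that the true trajectory
$(\vp_n,\rho_n)=F^n(H(x))$ satisfies
\[
|\vp_n-x_n|,\,|\rho_n|\le2\Sigma_N(x)\quad(0\le n\le N),\qquad
|\ln H'(x)|\le6\Sigma_N(x).
\]
Moreover, $\vp_N=x_N$ and $|\rho_n|\le R_{n-1}$ for $1\le n\le N$.
Consequently, for $\delta\le1/50$ and $0<\eta\le1$,
\begin{equation}\label{eq:err}
\Err_N(\delta)\le\big\langle\min(1,2\Sigma_N/\delta)\big\rangle
\le(2/\delta)^\eta\langle\Sigma_N^\eta\rangle .
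\end{equation}
\end{theorem}

\begin{proof}
Set $R_{-1}=0$, $U_{N+1}=0$, and
\[
U_n=\frac{R_{n-1}}{a_n}+\frac{U_{n+1}}{|f_n'|},\qquad 0\le n\le N .
\]
Then $\sum_{n=0}^NU_n/\ell_n=\Sigma_N$, and so
$R_{n-1}\le U_n\le\Sigma_N\ell_n$.

\emph{Existence.} In the variables $u_n=\vp_n-x_n$, a true trajectory obeys
\[
u_{n+1}=f_n'u_n+\Theta_n(u_n,\rho_n),\qquad\rho_{n+1}=h(x_n+u_n,\rho_n),
\]
where $|\Theta_n(u,\rho)/f_n'|\le u^2/(2\ell_n)+|\rho|/a_n$ by \eqref{eq:box}.
Let $b_n=1+2\sum_{k=n}^NU_k/\ell_k<2$. Consider the compact convex set of
sequences with
\[
u_N=0,\qquad|u_n|\le b_nU_n,\qquad|\rho_n|\le R_{n-1}\qquad(0\le n\le N).
\]
All these states lie in the boxes of Lemma~\ref{l:box}. For all $n<N$
simultaneously, replace $u_n$ by $(u_{n+1}-\Theta_n)/f_n'$ and $\rho_{n+1}$ by
$h(x_n+u_n,\rho_n)$. The new $|\rho_{n+1}|$ is at most $R_n$, and the new
$|u_n|$ is at most
\[
\frac{b_{n+1}U_{n+1}}{|f_n'|}+\frac{R_{n-1}}{a_n}+\frac{2U_n^2}{\ell_n}
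\le b_nU_n .
\]
By Brouwer's theorem this continuous map has a fixed point. It is a true
trajectory starting on $\Gamma$, and we call its initial point $H(x)$.

\emph{Uniqueness and derivative.} Call a true trajectory \emph{close} if it
starts on $\Gamma$ and $|u_n|<2U_n$ for $n\le N$. By induction it satisfies
$|\rho_n|\le R_{n-1}$. Apply \eqref{eq:cone} with $w=3U_n$ to the difference of
two close trajectories, or to a tangent vector, starting from $\zeta_0=0$.
Since $R_n\le a_{n+1}U_{n+1}\le a_{n+1}|f_n'|U_n$, we obtain inductively
\[
\frac{|\zeta_{n+1}|}{a_{n+1}}\le\frac{2R_n}{a_na_{n+1}}\le\frac{2U_n}{\ell_n},
\qquad\text{hence}\qquad
\sum_{n<N}\Big|\frac{\Lambda_n}{f_n'}-1\Big|\le5\Sigma_N .
\]
In particular, no $\Lambda_n$ vanishes, so only one close trajectory has
$u_N=0$. Closeness is an open condition. The implicit function theorem, applied
to $\vp_N(H(x))=f^N(x)$, therefore shows that $H$ is $C^1$ with
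$H'=\prod_{n<N}f_n'/\Lambda_n$. This gives $|\ln H'|\le6\Sigma_N$.

\emph{Injectivity.} Let $H(x)=H(\tilde x)$, so that $x_N=\tilde x_N$. Suppose
that $x_{n+1}=\tilde x_{n+1}$ and, say, $\ell(\tilde x_n)\le\ell_n$. Both $x_n$
and $\tilde x_n$ are within $\ell_n/50$ of $\vp_n$. By \eqref{eq:box}, on the
arc of radius $\ell_n/25$ about $x_n$ the map $f$ is strictly monotone and
varies by less than $1$. Hence $x_n=\tilde x_n$, and by induction $x=\tilde x$.

\emph{Coupling.} Push the measure $\min(1,H')\,d\mathbb P$ on
$\{2\Sigma_N<\delta\}$ forward by $x\mapsto(x,H(x))$. Since $H$ is injective,
both marginals are at most $\mathbb P$. Complete this measure to a coupling by
adding the normalized product of the two remainders. The added mass is at most
\[
\mathbb P(2\Sigma_N\ge\delta)+6\langle\Sigma_N\mathbf 1_{2\Sigma_N<\delta}\rangle,
\]
which proves \eqref{eq:err}.
\end{proof}

The bound is linear in $N$ whenever long transients and long stretches without
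expansion are exponentially rare. No smoothness of the basin boundaries is
needed.

\begin{corollary}\label{c:gen}
Suppose that there are $s,\chi,C>0$ such that, for all $n,k\ge0$ and all $T$ in
some set,
\[
\langle e^{s\tau(x_n)}\rangle\le C,\qquad
\langle|(f^k)'(x_n)|^{-s}\rangle\le Ce^{-\chi k}.
\]
Then there are $\eta,C'>0$ such that
$\Err_N(\delta)\le C'N\delta^{-\eta}e^{-\eta\lambda'T}$ for these $T$, all $N$,
and $\delta\le1/50$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:box}, a term of \eqref{eq:Sigma} is a constant times
$e^{-\lambda'T}$ times the product of the six factors
\[
e^{\lambda'\tau(x_{n-1})},\quad e^{M\tau(x_n)},\quad e^{2M\tau(x_i)},\quad
|f_n'|^{-1},\quad|f_i'|^{-1},\quad J_i/J_n .
\]
Choose $\eta\le1$ with $6\eta\max(1,\lambda',2M)\le s$. By H\"older's
inequality, the $\eta$-th power of the term has mean
$O(e^{-\eta\lambda'T-\eta\chi(n-i)/s})$. Now use
$(\sum y_k)^\eta\le\sum y_k^\eta$ and \eqref{eq:err}.
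\end{proof}

\section{Bistable oscillators of Stuart-Landau type}

\subsection{The model and its phase map}

In polar coordinates, let
\begin{equation}\label{eq:SL}
\dot r=v(r),\qquad\dot\theta=\omega+\gamma r^2 .
\end{equation}
The smooth function $v$ has exactly three positive zeros $r_1<r_*<r_2$, all
simple, and is positive on $(0,r_1)$. Put
\[
\lambda_j=-v'(r_j),\quad\lambda=\min(\lambda_1,\lambda_2),\quad\mu=v'(r_*),\quad
q=\lambda/\mu,\quad\kappa=\min(\lambda/2,\mu).
\]
The model of Ref.~\cite{GOP} is
\begin{equation}\label{eq:poly}
v=-\beta r(r^2-r_1^2)(r^2-r_*^2)(r^2-r_2^2).
\end{equation}
The kick is a horizontal shift by $A>0$. It takes the point of phase $x$ on
cycle $k$ to a point with polar coordinates $(\tilde r,\tilde\theta)$, where
$\tilde r^2=r_k^2+A^2+2r_kA\cos x$. We assume that the kicked cycles avoid the
origin and are not tangent to the circle $r=r_*$, which excludes at most six
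values of $A$. We also assume that switching occurs, in the sense that the
finite set $\mathcal S=\{\tilde r=r_*\}\subset\Gamma$ is not empty.

Below, $v,\omega,A$ are fixed and the shear $\gamma$ is large. Constants $K$
and the relation $\asymp$ are uniform in $\gamma$ and $T$. Constants $C$ may
depend on $\gamma$, but not on $T$. Both may change from line to line, and
neither depends on the number of iterations.

As in Ref.~\cite{GOP}, the asymptotic phase in basin $j$ is
$\theta+\gamma\psi_j(r)$, where $\psi_j'=(r_j^2-r^2)/v>0$ and $\psi_j(r_j)=0$.
With the parameter $t=\gamma T$, the phase map is
\begin{equation}\label{eq:f}
f(x)=\tilde\theta(x)+\gamma\psi_j(\tilde r(x))+(r_j^2+\omega/\gamma)\,t .
\end{equation}
The function $\psi_j'(\tilde r)\tilde r'$ has simple poles on $\mathcal S$. Its
only zeros are $x=0,\pi$ on each cycle, and they are simple. So for large
$\gamma$ the critical set $\mathcal C$ of $f$ consists of four nondegenerate
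points, which do not depend on $t$ and stay away from $\mathcal S$.

Let $d_{\mathcal C}$ and $d_{\mathcal S}$ be the distances to these sets along
the cycle, truncated at $1$. Put
$z=\min(d_{\mathcal C},d_{\mathcal S})\asymp d_{\mathcal C}d_{\mathcal S}$. Then
\begin{equation}\label{eq:der}
|f'|\asymp\gamma\,d_{\mathcal C}/d_{\mathcal S},\qquad|f''/f'|\le K/z .
\end{equation}

For this model, \eqref{eq:box} holds with
\begin{equation}\label{eq:sR}
\sigma=d_{\mathcal S}/C,\qquad R=Ce^{-\lambda T}d_{\mathcal S}^{-q},
\qquad\text{so that}\qquad a\ge d_{\mathcal C}/C,\quad\ell\ge z/C .
\end{equation}
Indeed, $|\tilde r-r_*|\asymp d_{\mathcal S}(x)$ throughout such a box, which
gives the bounds on $g$. For $h$, use the increasing coordinate $I_j(r)$ in
basin $j$ defined by $vI_j'=-\lambda_jI_j$ and $I_j'(r_j)=1$. It satisfies
\begin{equation}\label{eq:iso}
I_j(r_j+h)=e^{-\lambda_jT}I_j(\tilde r).
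\end{equation}
Near $r_*$ we have $|I_j|\asymp|r-r_*|^{-\lambda_j/\mu}$ and
$|I_j'|\asymp|I_j|/|r-r_*|$. When $e^{-\mu T}/d_{\mathcal S}$ is small, both
$|h|$ and $d_{\mathcal S}|Dh|$ are therefore at most
$C(e^{-\mu T}/d_{\mathcal S})^{\lambda_j/\mu}
\le C(e^{-\mu T}/d_{\mathcal S})^q$.

\subsection{Returns to critical and singular phases}

To evaluate \eqref{eq:err} we need a sharp moment bound for $1/z$ along orbits.
We use the binding argument of Benedicks and Carleson~\cite{BC}.
Lemmas~\ref{l:dist} and~\ref{l:bind} and the parameter exclusion in
Lemma~\ref{l:mom} have close counterparts in Ref.~\cite{TW}, which builds on
Ref.~\cite{Tsujii}. We give proofs because our maps act on two circles and we
need all moments of order below one.

We write $z_i=z(x_i)$. Differences of nearby orbits are lifted to the real line.

\begin{lemma}\label{l:dist}
There is $\vartheta\in(0,1/10)$, independent of $\gamma$, with the following
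property. Let $x_i$ and $y_i$ be the orbits of $x$ and $y$ for the parameters
$t$ and $t'$. Suppose that
\[
|y-x|\sum_{i=0}^{p-1}\frac{J_i}{z_i}\le\vartheta,\qquad
|t'-t|\sum_{i=1}^p\frac1{J_i}\le\vartheta|y-x| .
\]
Then $\frac12J_i|y-x|\le|y_i-x_i|\le2J_i|y-x|$ for $i\le p$.
\end{lemma}

\begin{proof}
Let $\chi_i=(y_i-x_i)/[(f^i)'(x)(y-x)]$, so that $\chi_0=1$. As long as
$|\chi_i|\le2$ and $i<p$, we have $|y_i-x_i|\le2\vartheta z_i$. Then
\eqref{eq:f} and \eqref{eq:der} give
\[
|\chi_{i+1}-\chi_i|\le K|y-x|\frac{J_i}{z_i}+\frac{K|t'-t|}{J_{i+1}|y-x|}.
\]
These increments add up to at most $2K\vartheta$, which is below $1/2$ for
small $\vartheta$.
\end{proof}

Fix $s\in(0,1)$ and $\alpha>0$ with $s+12\alpha<1$. The constants may depend on
these two numbers. For $c\in\mathcal C$, put $c_k=f^k(c)$ and
$D_k=|(f^{k-1})'(c_1)|$. Let $\Good_n$ be the set of $t$ for which
\begin{equation}\label{eq:good}
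\prod_{i=1}^kz(c_i)\ge\gamma^{-\alpha k}
\qquad\text{for all }c\in\mathcal C,\ 1\le k\le n .
\end{equation}
Put $\Good_0=\mathbb R$ and $\Good=\bigcap_n\Good_n$. Since
$|f'|\ge\gamma z/K$,
\begin{equation}\label{eq:CE}
D_k\ge\gamma^{(k-1)/2}\qquad\text{for }t\in\Good_{n-1},\ k\le n .
\end{equation}

\begin{lemma}\label{l:bind}
Let $n\ge2$, $t\in\Good_{n-1}$ and $z_0=z(x)>0$. There is an integer
$p=p(x,t)\in[1,n]$, with $p=1$ or $\gamma^p\le z_0^{-4}$, such that
\[
\prod_{i=1}^{p-1}z_i\ge\frac{z_0^{4\alpha}}K,\qquad
\sum_{i=0}^{p-1}\frac{J_i}{z_i}\le\frac K{z_0},\qquad\text{and}\qquad
J_p\ge\frac{z_0^{-1+8\alpha}}K\quad\text{if }p<n .
\]
\end{lemma}

\begin{proof}
If $d_{\mathcal C}(x)\ge\gamma^{-1/2}$, then
$J_1z_0\asymp\gamma d_{\mathcal C}^2\ge1$, and $p=1$ works.

Otherwise $z_0=|x-c|<\gamma^{-1/2}$ for some $c\in\mathcal C$, and
$|x_1-c_1|\le K_1\gamma z_0^2$ with a fixed $K_1\ge1$. Let $p$ be the first
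index below $n$ such that
\begin{equation}\label{eq:stop}
K_1\gamma z_0^2\sum_{i=1}^p\frac{D_i}{z(c_i)}>\vartheta,
\end{equation}
and let $p=n$ if there is none. If $p\ge2$, then $\gamma z_0^2D_{p-1}\le1$, so
\eqref{eq:CE} gives $\gamma^p\le z_0^{-4}$. This inequality also holds if $p=1$.

Lemma~\ref{l:dist}, applied to $c_1$ and $x_1$, gives
$\sum_{i=1}^{p-1}|x_i-c_i|/z(c_i)\le2\vartheta$. By \eqref{eq:der},
\[
\prod_{i=1}^{p-1}z_i\asymp\prod_{i=1}^{p-1}z(c_i),\qquad
J_i\asymp\gamma z_0D_i\quad(1\le i\le p).
\]
The first claim now follows from \eqref{eq:good}, and the second from the
minimality of $p$.

Let $p<n$. Since $|f'|\ge2z$ and $z\le1$, condition \eqref{eq:good} gives
$D_p\ge2^{p-i}\gamma^{-\alpha p}D_i$ and $z(c_i)\ge\gamma^{-\alpha p}$ for
$i\le p$. The sum in \eqref{eq:stop} is thus at most
$2\gamma^{2\alpha p}D_p\le2z_0^{-8\alpha}D_p$. Together with
$J_p\asymp\gamma z_0D_p$, this proves the third claim.
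\end{proof}

\begin{lemma}\label{l:mom}
For large $\gamma$, the complement of $\Good$ has measure at most
$K\gamma^{-\alpha s}$ in every unit interval. For $t\in\Good$ and all
$0\le l\le n$,
\begin{equation}\label{eq:mom}
\Big\langle\prod_{i=l}^nz_i^{-s}\Big\rangle\le K^{n-l+1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: one estimate for phases and parameters.} An \emph{$n$-graph} is a
Borel set $E$ in an arc of length $1$, together with a Borel function
$t:E\to\Good_{n-1}$. Each $x\in E$ is iterated with its own parameter $t(x)$.
We require that $z_i>0$ for $i\le n-2$, and that
\begin{equation}\label{eq:graph}
|t(y)-t(x)|\sum_{i=1}^{n-1}\frac{2^i}{J_i(x)}\le\vartheta|y-x|
\qquad(x,y\in E).
\end{equation}
Let $M_n$ be the supremum of $\int_E\prod_{i=0}^{n-1}z_i^{-s}\,dx$ over all
$n$-graphs, and put $M_0=1$. We claim that $M_n\le K^n$. Since $s<1$, we have
$M_1\le K$.

Let $n\ge2$. Split $E$ according to the integer $k\ge0$ with
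$2^{-k-1}<z_0\le2^{-k}$, and according to the value $p$ from
Lemma~\ref{l:bind}. For $\gamma\ge16$ we have $p\le k+1$. Split each of these
sets into at most $K$ pieces of diameter at most $2^{-k}/K_2$, where $K_2$ is a
large constant. On each piece,
\begin{equation}\label{eq:block}
\prod_{i=0}^{p-1}z_i^{-s}\le K2^{ks(1+4\alpha)} .
\end{equation}

Suppose that $p<n$. By Lemma~\ref{l:bind} and \eqref{eq:graph},
Lemma~\ref{l:dist} applies to any two points of a piece, in either order. Hence
$J\le J_p\le4J$ on the piece, for some $J\ge2^{k(1-8\alpha)}/K$. Cut the piece
into at most $1+8J2^{-k}$ parts of diameter at most $1/(8J)$. On each part, the
map $x\mapsto x_p$ is injective, its image lies in an arc of length $1$, and
its inverse is $(2/J)$-Lipschitz. With the inherited parameters, the image is
an $(n-p)$-graph, because
\[
|t(y)-t(x)|\sum_{i=1}^{n-p-1}\frac{2^i}{J_i(x_p)}
\le2^{-p}J_p(x)\,\vartheta|y-x|\le\vartheta|y_p-x_p| .
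\]
So the piece contributes at most
\[
K2^{ks(1+4\alpha)}\,(1+8J2^{-k})\,\frac2J\,M_{n-p}
\le K2^{-k(1-s-12\alpha)}M_{n-p}.
\]
For $p=n$, the last bound follows directly from \eqref{eq:block}. Summing over
$p\le k+1$ and over $k$ gives $M_n\le K\max_{j<n}M_j$, which proves the claim.

\emph{Step 2: parameters.} By \eqref{eq:f}, each $c_1(t)$ moves at a constant
speed $\asymp1$. Divide a unit interval of $t$ into at most $K$ subintervals,
on each of which $c_1$ travels a distance at most $1$. By \eqref{eq:CE}, the
points $c_1(t)$, with $t\in\Good_{n-1}$ in one subinterval, form an $n$-graph
when $\gamma$ is large. Step~1 and Markov's inequality bound the measure of
$\Good_{n-1}\setminus\Good_n$ in the unit interval by
$(K\gamma^{-\alpha s})^n$. Summing over $n$ proves the first statement.

\emph{Step 3: the moment bound.} Fix $t\in\Good$. Only countably many orbits
hit $\mathcal C\cup\mathcal S$. A constant function $t$ satisfies
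\eqref{eq:graph}, so Step~1 gives \eqref{eq:mom} for $l=0$.

For general $l$ we restart at a variant of hyperbolic times~\cite{ABV}. Put
$w_j=\sum_{i<j}J_i/(J_jz_i)$, and call the time $j$ \emph{free} if $w_j\le1$.
The time $0$ is free. If $j\ge1$ is free for $x$, then $J_j\ge1$, and
Lemma~\ref{l:dist} shows that no other point within distance $\vartheta/J_j$ of
$x$ has the same image under $f^j$. The arcs of radius $\vartheta/(2J_j)$ about
the free preimages of a given point are therefore disjoint. Hence the sum of
$1/J_j$ over these preimages is at most $K$. In other words, the law of $x_j$,
restricted to the event that $j$ is free, has density at most $K$.

By \eqref{eq:der},
\[
w_{i+1}=\frac{w_i+1/z_i}{|f_i'|}\le\max(1,w_i)\,\frac K{\gamma z_i^2}.
\]
If $j$ is the last free time not exceeding $l$, it follows that
$1\le\prod_{i=j}^{l-1}K/(\gamma z_i^2)$. Raise this inequality to the power
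$s/2$ and use the case $l=0$:
\[
\Big\langle\prod_{i=l}^nz_i^{-s}\Big\rangle
\le\sum_{j=0}^l\Big(\frac K\gamma\Big)^{s(l-j)/2}
\Big\langle\mathbf 1_{j\text{ free}}\prod_{i=j}^nz_i^{-s}\Big\rangle
\le\sum_{j=0}^l\Big(\frac K\gamma\Big)^{s(l-j)/2}K^{n-j+2}.
\]
For large $\gamma$ the last sum is at most $2K^{n-l+2}$.
\end{proof}

\section{Periodic kicking with switching}

\subsection{Optimal accuracy of the one-dimensional description}

\begin{theorem}\label{th:2}
Fix $v,\omega,A$ as above and $\eps>0$. There is $\nu>0$ such that the
following holds for every sufficiently large $\gamma$. There are constants
$C,T_0$ and a set $\mathcal T$ of periods, which omits at most a fraction
$\gamma^{-\nu}$ of every interval of length $1/\gamma$, such that for all
$T\in\mathcal T$
\begin{align}
\Err_N(\delta)&\le CN\delta^{-1/2}e^{-(\kappa-\eps)T}
&&\text{for all }N\ge1,\ \delta\le1/50,\label{eq:upper}\\
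\Err_N(e^{-\eps T})&\ge e^{-(\kappa+\eps)T}
&&\text{if }T\ge T_0,\ N\ge CT.\label{eq:lower}
\end{align}
\end{theorem}

By \eqref{eq:lower}, the exponent $\kappa-\eps$ in \eqref{eq:upper} cannot be
replaced by any number above $\kappa+3\eps/2$. The rate $\mu$ comes from kicks
that land near the basin boundary. The rate $\lambda/2$ comes from the folds of
the phase map, like the square root in Ref.~\cite{HYG}.

For the proof, choose $s\in(0,1)$ with $(1-s)\kappa\le\eps$. Then choose
$\alpha$ with
\[
s+12\alpha<1,\qquad4\alpha\lambda\le\eps,\qquad4\alpha(q+2)\le1 .
\]
Let $\mathcal T=\{T>0:\gamma T\in\Good\}$. By Lemma~\ref{l:mom} we can take
$\nu=\alpha s/2$.

\begin{proof}[Proof of \eqref{eq:upper}]
By \eqref{eq:der} and \eqref{eq:sR}, the $(i,n)$ term of \eqref{eq:Sigma} is at
most
\[
\frac{Ce^{-\lambda T}}{d_{\mathcal S}(x_{n-1})^q\,d_{\mathcal C}(x_n)\,z_i}
\prod_{k=i}^{n-1}\frac{K\,d_{\mathcal S}(x_k)}{\gamma\,d_{\mathcal C}(x_k)} .
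\]
Substitute $z_i\asymp d_{\mathcal C}(x_i)d_{\mathcal S}(x_i)$ and collect the
factors at each time. The net power of $1/d_{\mathcal C}$ is at most $2$, and
that of $1/d_{\mathcal S}$ is at most $\max(1,q)$. The two distances are never
small together. With $m=\max(2,q)$, the term is therefore at most
\[
Ce^{-\lambda T}(K/\gamma)^{n-i}\prod_{k=\min(i,n-1)}^nz_k^{-m}.
\]
Take $\eta=s/m<1/2$. For large $\gamma$, \eqref{eq:mom} gives
\[
\langle\Sigma_N^\eta\rangle\le CNe^{-\eta\lambda T}
\sum_{k\ge0}(K\gamma^{-\eta})^k\le CNe^{-\eta\lambda T}.
\]
Since $\eta\lambda=s\kappa\ge\kappa-\eps$, the claim follows from
\eqref{eq:err}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
A trajectory that starts with $d_{\mathcal S}\le e^{-\mu T}/C$ is still near
$r_*$ at the next kick. Hence $\Err_1(\delta)\ge e^{-\mu T}/C$ for all small
$\delta$.

Now put $\xi=e^{-\lambda T}$ and $\delta=\xi^{4\alpha}\ge e^{-\eps T}$. By
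monotonicity of the error, it remains to prove that, for large $T$,
\begin{equation}\label{eq:goal}
\Err_{n+1}(\delta)\ge\xi^{1/2+3\alpha}/C\qquad\text{for some }n\le CT .
\end{equation}
The reason is that the position of a fold in the full system depends on the
preceding phase, whereas in the phase map it does not.

\emph{Two reference orbits.} Take a critical point $c$ on a cycle $j$ with
$\lambda_j=\lambda$. Since $\mathcal S\ne\emptyset$, there are two fixed closed
arcs, away from $\mathcal C\cup\mathcal S$, that are kicked into basin $j$ with
disjoint ranges of $\tilde r$. For large $\gamma$, the map $f$ sends each of
them onto the whole cycle $j$. Choose preimages $x^+,x^-$ of $c$, one in each
arc, and let $\rho^\pm=h(x^\pm,0)$. By \eqref{eq:iso},
\begin{equation}\label{eq:split}
|\rho^\pm|\le C\xi,\qquad|\rho^+-\rho^-|\ge\xi/C .
\end{equation}
The number $b=g_\rho(c,0)$ does not depend on $T$. It is nonzero, because
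$g_\vp(c,0)=0$, the kick is a diffeomorphism, and the gradient of the
asymptotic phase does not vanish.

Let $n$ be the first index with $D_n\ge1/\xi$. By \eqref{eq:CE},
$\gamma^{(n-2)/2}<1/\xi$. Using \eqref{eq:good} and $|f'|\le C/z$, we get
\begin{equation}\label{eq:ref}
n\le CT,\qquad z(c_k)\ge\xi^{2\alpha}/C,\qquad D_k\le C\xi^{-1-2\alpha}
\qquad(1\le k\le n).
\end{equation}
The reference orbits are $x^\pm,c,c_1,\dots,c_n$.

\emph{Many orbits of the phase map follow them.} Let $B^\pm$ be the arc of
radius $\xi^{1/2+3\alpha}/C_1$ about $x^\pm$. For $x\in B^\pm$ we have
$|x_2-c_1|\le C\xi^{1+6\alpha}/C_1^2$. Since $D_k<1/\xi$ for $k<n$,
\[
|x_2-c_1|\sum_{k<n}\frac{D_k}{z(c_k)}\le Cn\xi^{4\alpha}\to0
\qquad(T\to\infty).
\]
For a large constant $C_1$, Lemma~\ref{l:dist} and \eqref{eq:ref} show that the
orbit of $x$ stays within $\delta$ of the reference orbit.

Let $V^\pm$ be the set of points of $\Gamma$ whose true trajectories stay
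within $2\delta$ of the corresponding reference orbit, in both coordinates.
Agreement and $X\in B^\pm$ force $Y\in V^\pm$. Hence, for either sign,
\begin{equation}\label{eq:BV}
\Err_{n+1}(\delta)\ge\mathbb P(B^\pm)-\mathbb P(V^\pm).
\end{equation}

\emph{Few true trajectories follow one of them.} Take two trajectories that
start in $V^+\cup V^-$. By \eqref{eq:ref}, for large $T$ their states lie in
the boxes along the reference orbits. At time $1$ both are within $2\delta$ of
$(c,0)$, so $|\Delta\rho_2|\le C\xi\delta$. We claim that also
$|\Delta\vp_2|\le C\xi\delta$.

Suppose that $|\Delta\vp_2|\ge C_2\xi\delta$, where $C_2$ is so large that
$|\zeta_2|\le a(c_1)/10$. This is possible because $z(c_1)\ge\gamma^{-\alpha}$.
Apply \eqref{eq:cone} along $c_1,\dots,c_{n-1}$. By \eqref{eq:sR} and
\eqref{eq:ref}, at every step $w/\ell\le C\xi^{2\alpha}$. At every step after
the first,
\[
|\zeta|/a\le C\xi^{1-2\alpha(q+2)}\le C\xi^{1/2}.
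\]
As $n\le CT$, we obtain
$4\delta\ge|\Delta\vp_{n+1}|\ge\frac12D_n|\Delta\vp_2|$. Thus
$|\Delta\vp_2|\le8\xi\delta$, which proves the claim.

So all values of $\vp_2$ on $V^+\cup V^-$ lie in one interval of length
$C\xi\delta$. For $y\in V^\pm$, put $u=f(y)-c$. Then
$\rho_1=\rho^\pm+O(\xi\delta)$, and
\[
\vp_2=g(c+u,\rho_1)=f(c+u)+b\rho^\pm+O(\xi\delta).
\]
By \eqref{eq:split}, for at least one sign the values $f(c+u)-c_1$ lie in an
interval of length $C\xi\delta$ at distance at least $\xi/C$ from zero. Since
$c$ is nondegenerate, $|f'(c+u)|\ge\xi^{1/2}/C$ for such $u$. Also, $|du/dy|$
is bounded below. For this sign,
\[
\mathbb P(V^\pm)\le C\xi^{1/2}\delta=C\xi^{1/2+4\alpha},
\]
and \eqref{eq:BV} gives \eqref{eq:goal}.
\end{proof}

\subsection{Averages and chaos}

Let $T\in\mathcal T$ be large and $N\le e^{(\kappa-3\eps)T}$. Take
$\delta=e^{-2\eps T}$ in the proof of \eqref{eq:upper}. Outside an event of
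probability $Ce^{-\eps T}$, the coupled trajectories agree and $Y=H(X)$. They
then have identical switching sequences, and hence identical occupation
fractions and residence times. Their order parameters $N^{-1}\sum e^{i\vp_n}$
and $N^{-1}\sum e^{ix_n}$ differ by at most $e^{-2\eps T}$. This includes both
averages compared in Ref.~\cite{GOP}.

These runs are chaotic. We have $J_N\ge(\gamma/K)^N\prod_{i<N}z_i$ and
$|d\vp_N/d\vp_0|=J_N/H'$. By \eqref{eq:mom} and Markov's inequality, outside a
further event of probability $e^{-N}$,
\[
N^{-1}\ln|d\vp_N/d\vp_0|\ge\ln\gamma-K .
\]

For the radial law \eqref{eq:poly}, the velocity of $r^2$ is a quartic
polynomial in $r^2$. The residues of its reciprocal sum to zero, which gives
\[
\frac1{\lambda_1}+\frac1{\lambda_2}=\frac1\mu+\frac1{2v'(0)}.
\]
Thus $\mu>\lambda/2$, and $\kappa=\lambda/2$ for all radii. In the model of
Ref.~\cite{GOP}, the rate is therefore set by the folds, and never by the
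singularities of the PTCs.

If $2\lambda<\mu$, we may also take $s\ge2q$. Then \eqref{eq:sR} and
\eqref{eq:mom} give $\langle R_n^2\rangle\le Ce^{-2\lambda T}$ for all $n$.
Since $|\rho_n|\le R_{n-1}$, the root-mean-square amplitude deviation on the
runs above is $O(e^{-\lambda T})$. The values $\beta=0.01$ and
$(r_1,r_*,r_2)=(1,2,2.8)$ used in Ref.~\cite{GOP} give $\lambda=0.4104$ and
$\mu=0.9216$, so this condition holds. The resulting bound
$e^{-\lambda T}\approx10^{-0.178T}$ matches the slope $0.18$ fitted there at
$\gamma=1$.

\subsection{Failure at infinite time}

For general multistable oscillators, some restriction on $N$ is unavoidable.
On $S^1\times\mathbb R^2$, viewed as a solid torus in $\mathbb R^3$, consider
\[
\dot\theta=1,\quad\dot y=y-y^3,\quad\dot w=w-w^3,\qquad
Q(\theta,y,w)=\big(2\theta,\ \cos\theta,\ w+(1-w)\phi(y)\big).
\]
Here $\phi$ is smooth, equals $1$ for $|y|\le1/4$, and vanishes for
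$|y|\ge1/2$. There are four stable cycles, $y=\pm1$, $w=\pm1$. The phase map
sends $\theta$ to $2\theta+T$ and never changes $w$. Corollary~\ref{c:gen}
applies for all $T$, because $|f'|=2$, each $\theta_n$ is uniform, and
$\tau\le C+\ln(1/|\cos\theta|)$.

In the full system, $|\cos\theta_n|\le e^{-T}/4$ implies $|y_{n+1}|\le1/4$. The
next kick then sets $w=1$, and this value persists. The map
$\theta\mapsto2\theta+T$ is ergodic, so this happens for almost every initial
phase. Starting on a cycle with $w=-1$, the infinite-time average of $w$ is
thus $-1$ for the phase map and $+1$ for the full system, for every $T$.

\section{Conclusion}

The error of the description by PRCs and PTCs is controlled by the single sum
\eqref{eq:Sigma}. Where this sum is small, orbits of the phase map correspond
to true trajectories through a nearly measure-preserving map. For strongly
sheared bistable oscillators and most periods, this justifies the reduction for
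almost $e^{\kappa T}$ kicks, and $\kappa=\min(\lambda/2,\mu)$ is the optimal
exponent in the error bound.

We have not computed the threshold for $\gamma$, so Theorem~\ref{th:2} is not
claimed at the value $\gamma=1$ simulated in Ref.~\cite{GOP}.
Theorem~\ref{th:1} holds there as well, and reduces the question to a
computation with the phase map. Whether infinite-time averages of the particular
model \eqref{eq:SL} are approximated in the chaotic switching regime remains
open.

\end{document}
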